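\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title[Degenerate reaction-diffusion system]{Exponential decay toward equilibrium\\ via the Poincar\'e inequality for a degenerate reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desvillettes and Phung proved that two diffusing species linked by a reversible reaction converge exponentially fast to equilibrium, even if they react only in a part of the ball which contains them. We give a short proof of this theorem. The decay follows from the $L^2$ energy identity, the usual Poincar\'e inequality, and the bound $(p+q+s)^2\le 3(p^2+q^2+s^2)$. The prefactor is $1$ and the rate is given by a closed formula.
\end{abstract}

\maketitle

\section{Introduction and main result}

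Let two species $\mathcal A$ and $\mathcal B$, with concentrations $a(x,t)$, $b(x,t)$ and diffusion rates $d_1,d_2>0$, undergo the reaction
\[
\mathcal A+\mathcal A\quad\rightleftharpoons\quad\mathcal B+\mathcal B
\]
in the presence of a catalyst of concentration $k(x,t)\ge0$, which may be absent from most of the reactor. The reactor is the ball $\Omega:=B(0,R)\subset\mathbb R^N$, $N\in\{1,2,3\}$, with $R$ fixed by $|\Omega|=1$. Mass action kinetics and a no-flux condition at the wall lead to
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t a-d_1\Delta a=k\,(b^2-a^2), & \text{in }\Omega\times(0,+\infty),\\
\partial_t b-d_2\Delta b=k\,(a^2-b^2), & \text{in }\Omega\times(0,+\infty),\\
\partial_n a=\partial_n b=0, & \text{on }\partial\Omega\times(0,+\infty),\\
a(\cdot,0)=a_0,\quad b(\cdot,0)=b_0, & \text{in }\Omega,
\end{array}
\right.
\end{equation}
where $\partial_n$ is the outward normal derivative. The data $a_0,b_0\in C^2(\overline\Omega)$ have zero normal derivative on $\partial\Omega$ and satisfy, for a constant $B_0$,
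\begin{equation}\label{hyp}
a_0,\,b_0\ge B_0>0\quad\text{on }\overline\Omega,\qquad \int_\Omega(a_0+b_0)=2 .
\end{equation}
Since the total mass is conserved, the expected limit is $(1,1)$. We measure the distance to it by
\[
E(t):=\|a(\cdot,t)-1\|_{L^2(\Omega)}^2+\|b(\cdot,t)-1\|_{L^2(\Omega)}^2 .
\]

For a reaction acting in all of $\Omega$, exponential convergence with explicit constants was obtained by Desvillettes and Fellner \cite{DF}. Desvillettes and Phung \cite[Theorem 1.1]{DP} showed that a reaction acting in a small ball is enough. We prove their theorem in the following form. As usual, $C^{2,1}$ denotes the continuous functions with two continuous derivatives in $x$ and one in $t$.

\begin{theo}\label{main}
Let $\Omega$, $d_1$, $d_2$, $a_0$, $b_0$ be as above, and let $k\in C^2(\overline\Omega\times\mathbb R_+;\mathbb R_+)$ satisfy $k\ge k_0>0$ on $B(x_0,r)\times(0,+\infty)$, for some ball $B(x_0,r)\subset\Omega$, $r>0$.

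Then system \eqref{sys} has a unique solution in $C^{2,1}(\overline\Omega\times[0,+\infty))$. This solution belongs to $C^2(\overline\Omega\times(0,+\infty))$, satisfies $a\ge B_0$ and $b\ge B_0$ on $\overline\Omega\times[0,+\infty)$, and
\begin{equation}\label{decay}
E(t)\le e^{-\beta t}E(0)\qquad\text{for all }t\ge0,
\end{equation}
where
\begin{equation}\label{beta}
\beta:=\frac45\Big(\frac rR\Big)^N\min(\lambda d_1,\,\lambda d_2,\,2B_0k_0),\qquad \lambda:=\frac{\pi^2}{4R^2}.
\end{equation}
\end{theo}

In \cite{DP}, estimate \eqref{decay} carries a prefactor $\gamma>1$, and the constants depend in addition on $|x_0|$, $\|k\|_{L^\infty}$ and $\|(a_0,b_0)\|_{L^3}$. The regularity class is written there as $C^2(\overline\Omega\times[0,+\infty))$. At $t=0$ this has to be read in the parabolic sense, as we have done: joint $C^2$ regularity in $(x,t)$ up to $t=0$ would force $\Delta a_0\in C^1(\overline\Omega)$ by the first equation, which fails for general $C^2$ data.

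\medskip

We know of two earlier approaches. In \cite{DP}, the dissipation of $E$ is shown to control the $L^2$ norm of $(a-1,b-1)$ on $B(x_0,r)$. This control is then carried over to $\Omega$ by an observation estimate, whose proof by logarithmic convexity and Carleman commutator estimates fills most of that paper. Later, Desvillettes, Phung and Tang \cite{DPT} treated complex balanced networks without observation estimates. They prove a functional inequality for the logarithmic entropy, working with square roots of the concentrations and their averages over the reaction zones, and obtain decay in $L^1$. For a particular system of three species they also allow measurable reaction zones, with a rate proportional to their measure.

The idea of proving a functional inequality in which diffusion pays for the localization of the reaction is taken from \cite{DPT}. The splitting into averages and fluctuations is that of \cite{DF}, and the energy identity and the lower bound on $k(a+b)$ are those of \cite{DP}. What we add is the remark that, for the quadratic energy $E$, the required inequality (Proposition \ref{key}) takes a few lines. It is a version for two functions of the classical Poincar\'e inequality with an $L^2$ term on a subset. Thus no observation estimate is needed, and neither is the logarithmic entropy, nor any comparison of an entropy with a norm.

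\section{Proof of Theorem \ref{main}}

We begin with existence and the pointwise bounds, by the classical truncation argument. Let $B_1:=\max_{\overline\Omega}\max(a_0,b_0)$. Fix a smooth, nondecreasing, globally Lipschitz function $g:\mathbb R\to\mathbb R$ with $g(z)=z^2$ on $[B_0,B_1]$, and replace $a^2,b^2$ by $g(a),g(b)$ in \eqref{sys}. By standard parabolic theory, recalled in Lemma \ref{exist}, the new system has a global solution $(a,b)$ with the regularity stated in the theorem. For any $H\in C^2(\mathbb R)$, an integration by parts gives
\begin{equation}\label{H}
\begin{split}
-\frac{d}{dt}\int_\Omega\big[H(a)+H(b)\big]
={}&\int_\Omega\big[d_1H''(a)|\nabla a|^2+d_2H''(b)|\nabla b|^2\big]\\
&+\int_\Omega k\,\big(g(a)-g(b)\big)\big(H'(a)-H'(b)\big).
\end{split}
\end{equation}
Take $H(z)=(B_0-z)_+^3+(z-B_1)_+^3$. Since $g$ and $H'$ are nondecreasing, the right-hand side is nonnegative. The nonnegative quantity $\int_\Omega[H(a)+H(b)]$ vanishes at $t=0$, hence at all times, so that
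\begin{equation}\label{bounds}
B_0\le a,\,b\le B_1\qquad\text{on }\overline\Omega\times[0,+\infty).
\end{equation}
In particular $(a,b)$ solves \eqref{sys}. Any two $C^{2,1}$ solutions of \eqref{sys} are bounded on $\overline\Omega\times[0,T]$, so their difference $w$ satisfies $\frac{d}{dt}\|w\|_{L^2}^2\le C_T\|w\|_{L^2}^2$ on $[0,T]$. This gives uniqueness.

\medskip

The decay rests on the following inequality, proved in Section \ref{sec3}.

\begin{prop}\label{key}
Let $\omega\subset\Omega$ be measurable, and let $u,v\in H^1(\Omega)$ satisfy $\int_\Omega(u+v)=0$. Then
\[
\frac25\,|\omega|\int_\Omega(u^2+v^2)\le\frac1\lambda\int_\Omega\big(|\nabla u|^2+|\nabla v|^2\big)+\int_\omega(u-v)^2 .
\]
\end{prop}

\noindent\textbf{End of the proof of Theorem \ref{main}}: Identity \eqref{H} with $H(z)=z$ and \eqref{hyp} show that $\int_\Omega(a+b)=2$ at all times. Proposition \ref{key} therefore applies to $u=a-1$, $v=b-1$ and $\omega=B(x_0,r)$, whose measure is $(r/R)^N$. Now take $H(z)=(z-1)^2$ in \eqref{H}. By \eqref{bounds}, $k(a+b)$ is nonnegative on $\Omega$ and at least $2B_0k_0$ on $\omega$. Hence
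\begin{align*}
-E'&=2\int_\Omega\big[d_1|\nabla a|^2+d_2|\nabla b|^2+k\,(a+b)(a-b)^2\big]\\
&\ge2\min(\lambda d_1,\lambda d_2,2B_0k_0)\left[\frac1\lambda\int_\Omega\big(|\nabla a|^2+|\nabla b|^2\big)+\int_\omega(a-b)^2\right]\ge\beta E ,
\end{align*}
and \eqref{decay} follows by integration. \qed

\section{Poincar\'e inequality and proof of Proposition \ref{key}}\label{sec3}

Write $\bar f:=\int_\Omega f$ for the average of $f$. The Poincar\'e--Wirtinger inequality reads
\begin{equation}\label{PW}
\lambda\int_\Omega(f-\bar f)^2\le\int_\Omega|\nabla f|^2\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
On a convex domain it holds with $\lambda=\pi^2/(\operatorname{diam}\Omega)^2$ (see \cite{PW,B}), which is the value in \eqref{beta}.

\medskip

\noindent\textbf{Proof of Proposition \ref{key}}: Set
\[
V:=\int_\Omega\big[(u-\bar u)^2+(v-\bar v)^2\big],\qquad W:=\int_\omega(u-v)^2 .
\]
The constant $\bar u-\bar v$ is the sum of the three functions $\bar u-u$, $v-\bar v$ and $u-v$, so
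\begin{equation}\label{point}
(\bar u-\bar v)^2\le3\big[(u-\bar u)^2+(v-\bar v)^2+(u-v)^2\big].
\end{equation}
Integrating over $\omega$ gives $|\omega|\,(\bar u-\bar v)^2\le3(V+W)$. Since $\bar v=-\bar u$, we have $\bar u^2+\bar v^2=\frac12(\bar u-\bar v)^2$. Using $|\omega|\le1$, we get
\[
|\omega|\int_\Omega(u^2+v^2)=|\omega|\,V+\frac{|\omega|}2(\bar u-\bar v)^2\le\frac52\,(V+W).
\]
Bounding $V$ by \eqref{PW} ends the proof. \qed

\medskip

We add two remarks, which are not needed for Theorem \ref{main}. First, the dimension and the shape of $\Omega$ enter only through $\lambda$. The proof applies to any smooth, bounded, connected open set of measure $1$, and to any measurable reaction zone $\omega$, with $|\omega|$ in place of $(r/R)^N$.

Second, the rate can be made independent of the initial data. For $u=a-1$ and $v=b-1$, replace \eqref{point} by
\[
(\bar a-\bar b)^2\le8\big[(a-\bar a)^2+(b-\bar b)^2+(a+b)(a-b)^2\big].
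\]
Where $a+b\ge1$, this follows from \eqref{point}. Where $a+b<1$, we have $(\bar a-a)+(\bar b-b)>1$, so the right-hand side exceeds $4=(\bar a+\bar b)^2\ge(\bar a-\bar b)^2$. The same computation with $W:=\int_\omega(a+b)(a-b)^2$ then gives $|\omega|E\le5(V+W)$. Thus \eqref{decay} also holds with $\beta=\frac25|\omega|\min(\lambda d_1,\lambda d_2,k_0)$.

\section{Existence and smoothness for the truncated system}

For completeness, we derive from the linear theory the standard existence result used in Section 2.

\begin{lem}\label{exist}
Let $g:\mathbb R\to\mathbb R$ be smooth and globally Lipschitz. Under the assumptions of Theorem \ref{main}, system \eqref{sys} with $g(a),g(b)$ in place of $a^2,b^2$ has a solution in $C^{2,1}(\overline\Omega\times[0,+\infty))\cap C^2(\overline\Omega\times(0,+\infty))$.
\end{lem}

Fix $\alpha\in(0,1)$ and $T>0$, and let $Q:=\overline\Omega\times[0,T]$. For $i=1,2$, let $S_i(t)$ be the strongly continuous contraction semigroup generated on $C(\overline\Omega)$ by $d_i\Delta$ with the Neumann condition. Its orbits are $C^\infty$ on $\overline\Omega\times(0,+\infty)$. Put $I_iF(t):=\int_0^tS_i(s)F(t-s)\,ds$. We use two facts about the linear heat equation.
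\begin{enumerate}
\item[$(i)$] $S_i$ restricts to a strongly continuous semigroup on $\{w\in C^2(\overline\Omega);\ \partial_nw=0\}$ (see \cite{M}). Its orbits in this space therefore belong to $C^{2,1}(Q)$.
\item[$(ii)$] $I_i$ maps $C(Q)$ into $C^{\alpha,\alpha/2}(Q)$, and $C^{\alpha,\alpha/2}(Q)$ into $C^{2+\alpha,1+\alpha/2}(Q)$. In the second case, $w=I_iF$ is the classical solution of $\partial_tw-d_i\Delta w=F$, $\partial_nw=0$, $w(\cdot,0)=0$ (see \cite[Section 5.1.2]{L} and \cite[Chapter IV, Theorem 5.3]{LSU}).
\end{enumerate}

\medskip

\noindent\textbf{Proof of Lemma \ref{exist}}: Since $g$ is globally Lipschitz and $k$ is bounded on $Q$, Picard iteration gives a unique $(a,b)\in C(Q)^2$ such that
\[
a=S_1(\cdot)a_0+I_1F,\qquad b=S_2(\cdot)b_0-I_2F,\qquad F:=k\,\big(g(b)-g(a)\big).
\]
As $T$ is arbitrary, $(a,b)$ is defined for all times. By $(i)$ and the first part of $(ii)$, the functions $a$ and $b$, and hence $F$, belong to $C^{\alpha,\alpha/2}(Q)$. By $(i)$ and the second part of $(ii)$, $(a,b)$ is a solution of class $C^{2,1}(Q)$, and it is of class $C^{2+\alpha,1+\alpha/2}$ away from $t=0$.

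Finally, let $\chi=\chi(t)$ be smooth and vanish near $t=0$. Then $\chi a=I_1G$, where $G:=\chi F+\chi'a$ vanishes near $t=0$, and $\partial_tG\in C^{\alpha,\alpha/2}(Q)$ because $k\in C^2$. Therefore $\partial_t(\chi a)=I_1(\partial_tG)\in C^{2+\alpha,1+\alpha/2}(Q)$. The same holds for $b$, so $a$ and $b$ are $C^2$ in $(x,t)$ for $t>0$. \qed

\end{document}
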